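# Low-z fragmentation function moments in DIS at N⁴LL accuracy, for joint determinations of α_s with e⁺e⁻ data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Global fits of α_s to the moments of low-z fragmentation functions (FFs) treat the current hemisphere of deep-inelastic scattering (DIS) as half of an e⁺e⁻ event. We compute the corrections to this identification at relative orders α_s and α_s^{3/2}, which are the N³LL and N⁴LL terms of the energy evolution. They amount to a change of normalisation, a shift of ξ = ln(1/z) and a shift of the jet energy. All three are given by closed-form kernels convoluted with the parton densities, and contain no hadronization parameter or shower cutoff. The relation holds for multiplicity, peak, width, skewness and kurtosis. Combined with the known e⁺e⁻ growth rate, it gives the DIS multiplicity at N⁴LL accuracy. No new fit to data is made.

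## 1 Introduction

The soft hadrons of a jet form a hump-backed distribution in ξ. Its moments change with energy at rates that are series in √α_s, so their evolution measures the strong coupling. A prediction is called N^kLL when these rates are known through relative order α_s^{k/2}.

Pérez-Ramos and d'Enterria [1] fitted 360 such moments at approximate NLO+NNLL accuracy and obtained α_s(m_Z) = 0.1189^{+0.0025}_{−0.0014}. Approximate NNLO terms were added later [2]. Of those moments, 160 come from the current hemisphere of the Breit frame in DIS, and they were described by the e⁺e⁻ formulae. The DIS multiplicities were found to be about 20% lower, and their errors had to be enlarged.

The e⁺e⁻ theory is now more accurate. The timelike splitting and coefficient functions are resummed at NNLL [3]. Using the DGLAP–BFKL mixing found by Chang, Chen, Simmons-Duffin and Zhu [4], Wang obtained the growth rate of the e⁺e⁻ multiplicity at N³LL [5] and N⁴LL [6]. His N⁴LL fit gives α_s(m_Z) = 0.122 ± 0.006^{+0.005}_{−0.007}.

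To our knowledge, nothing comparable exists for the DIS hemisphere. It has long been known that hard radiation can deplete or empty it [7]. Edén studied this by Monte Carlo and proposed comparing with e⁺e⁻ data at a reduced energy [8]. The NLO spectrum [9] is not resummed at low z. Ref. [5] treats the DIS hadron density at N³LL, but only at small angles to the current axis, whereas the hemisphere integral also needs hard partons at wide angles.

In this work we relate the hemisphere spectrum D_H to half the e⁺e⁻ spectrum, D. With a = α_s(Q)/2π and Y = ln(Q/2Q₀) for an arbitrary fixed Q₀, we find in the hump region

$$D_H(\xi,Y)=(1+aA)\;D(\xi+aB,\;Y+aC)\,\big[1+O(\alpha_s^2)\big].\tag{1}$$

The coefficients A, B and C are given in Eq. (15). They carry the relation between the two data sets two logarithmic orders beyond [1]. The coefficient C involves the soft radiation pattern of three-parton events and does not appear in an NLO calculation.

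## 2 Theoretical framework

Let z = 2E_h/Q, with Q = √s in e⁺e⁻ annihilation. Define

$$F(\omega,Y)=\int d\xi\,e^{-\omega\xi}D(\xi,Y),\qquad \gamma=\partial_Y\ln F ,$$

and define F_H in the same way from D_H. The DIS spectrum is taken at fixed x_B, Q and inelasticity y. It is normalised to all events, including those whose hemisphere H is empty. At leading order,

$$\gamma=\tfrac12\Big(\sqrt{\omega^2+4\gamma_0^2}-\omega\Big),\qquad \gamma_0^2=4C_Aa.\tag{2}$$

The hump corresponds to ω ∼ γ ∼ √α_s, and we count orders accordingly. Partons and hadrons are massless. We keep the solution of the evolution equations that grows with energy, and write ρ = C_A/C_F.

The derivation uses three standard results of perturbative QCD.

**(i) Factorisation.** Narrow two-jet events factorise into hard, jet and soft factors, together with a beam factor in DIS. The jet and soft factors are the same in both processes [10].

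**(ii) Coherence** [11]. Consider well-separated hard partons with colour charges T_i and Casimirs C_i, counting an incoming parton as an outgoing leg of opposite charge. The hadrons in a narrow cone around an outgoing parton depend only on its type, its energy and the cone angle. Outside the cones the ω-moment of the hadron flux is

$$dM=S\sum_{i<j}(-T_i\!\cdot\!T_j)\,\frac{1-\cos\theta_{ij}}{(1-\cos\theta_i)(1-\cos\theta_j)}\,\frac{d\Omega}{2\pi},\tag{3}$$

where θ_i is the angle to parton i and S = O(√α_s F) is universal. Both statements hold up to O(α_sF).

**(iii) Gluon-to-quark ratio** [11,12]. The spectra of a quark and of a gluon hemisphere are F_q = F and

$$F_g=\rho\,[1-r_1(\omega+\gamma)+O(\alpha_s)]\,F,\qquad r_1=\frac16\Big(1+\frac{n_f}{C_A}-\frac{2C_Fn_f}{C_A^2}\Big).\tag{4}$$

Only next-to-leading accuracy is needed in (ii) and (iii), because they will be applied to events whose probability is already O(α_s).

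### 2.1 Hemisphere spectrum of a multi-parton event

For a back-to-back pair, Eq. (3) gives 2C_iS per unit rapidity. A boost along the axis trades rapidity for Y, so S = γF/2C_F.

A cone of small half-angle δ around one member of the pair therefore contains F_i + 2C_iS ln(δ/2). Boosting that parton to energy E_i = x_iQ/2 shows that a general cone contains

$$x_i^\omega\big[F_i+C_iS\ln(E_i^2\delta^2/Q^2)\big].$$

Since Σ_{j≠i}(−T_i·T_j) = C_i, the logarithm can be shared among the dipoles that end on i. The spectrum in H = {p_z > 0} is then

$$M=\sum_{i\in H}F_i\,(1+\omega\ln x_i)+\frac{\gamma F}{2C_F}\sum_{i<j}(-T_i\!\cdot\!T_j)L_{ij}+O(\alpha_sF).\tag{5}$$

Here L_ij is the angular integral in Eq. (3) over H with the cones removed, plus ln(E²δ²/Q²) for each of its legs inside H.

To compute L_ij, use the coordinate v = tan(θ/2)e^{iφ}, in which H is the unit disc. The integrand becomes

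$$\frac{d^2v}{\pi}\,\frac{|v_i-v_j|^2}{|v-v_i|^2\,|v-v_j|^2}.$$

Both L_ij and all p_z are invariant under Lorentz transformations that preserve the disc. There are three cases.

- If i is inside and j is outside, move v_i to 0. The integral is ln(4/δ²) + ln[|v_j|²/(|v_j|²−1)].
- If both are outside, move v_i to ∞. Only the second logarithm remains.
- If both are inside, subtract the previous case from the full-sphere value. That value is 2 ln(s_ij/Q²), with s_ij = 2p_i·p_j, as is seen in the dipole rest frame.

In invariant form,

$$L_{ij}=\begin{cases}\ln\dfrac{s_{ij}\,p_{iz}}{Q^2|p_{jz}|}& i\in H,\ j\notin H,\\[3mm] \ln\Big(1+\dfrac{s_{ij}}{4p_{iz}p_{jz}}\Big)& i,j\notin H,\\[3mm] 2\ln\dfrac{s_{ij}}{Q^2}-\ln\Big(1+\dfrac{s_{ij}}{4p_{iz}p_{jz}}\Big)& i,j\in H.\end{cases}\tag{6}$$

### 2.2 Three-parton events

For e⁺e⁻ → q₁q̄₂g₃, let y_i = 1 − x_i. The event density is a·w_e, with w_e = C_F(x₁²+x₂²)/(y₁y₂). Applying Eq. (5) to the full sphere, m_e = M/F − 2 is

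$$m_e=\rho[1-r_1(\omega+\gamma)]+\omega\,[\ln x_1x_2+\rho\ln x_3]+\gamma\Big[\big(1-\tfrac\rho2\big)\ln y_3+\tfrac\rho2\ln y_1y_2\Big].\tag{7}$$

At ω = 0 this agrees with the expansion of the known three-jet multiplicity N_{qq̄}(s₁₂) + ½N_{gg}(s₁₃s₂₃/s₁₂) [13].

In DIS, label the incoming parton 0, the outgoing quark 1, and the gluon or antiquark 2. Let x be the partonic Bjorken variable, x̄ = 1 − x, and p^± = E ± p_z. Then p₀⁻ = Q/x, and we parametrise

$$(p_1^+,p_1^-)=Q\,\big(1-t,\ t\bar x/x\big),\qquad (p_2^+,p_2^-)=Q\,\big(t,\ (1-t)\bar x/x\big).$$

The two partons lie in H with indicator functions θ₁ = θ(x−t) and θ₂ = θ(t−x̄). With c = 1 − 2x, their energy fractions are x₁ = 1 + ct/x and x₂ = 1 + c(1−t)/x. Equation (6) gives

$$\begin{aligned}L_{01}&=\theta_1\ln\frac{(x-t)(1-t)}{x}+(1-\theta_1)\ln\frac{\bar x\,t}{t-x},\qquad L_{02}(t)=L_{01}(1-t),\\ L_{12}&=L_{01}+L_{02}-2\big[\theta_1\ln(1-t)+\theta_2\ln t+(1-\theta_1-\theta_2)\ln\bar x\big].\end{aligned}\tag{8}$$

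Write M/F − 1 = m_A + ωm_B + γm_C. For an incoming quark,

$$\begin{aligned}m^q_A&=\theta_1-1+\rho\,\theta_2,\qquad m^q_B=\theta_1\ln x_1+\rho\,\theta_2(\ln x_2-r_1),\\ m^q_C&=\big(\tfrac12-\tfrac\rho4\big)L_{01}+\tfrac\rho4(L_{02}+L_{12})-\rho\, r_1\theta_2 .\end{aligned}\tag{9}$$

For an incoming gluon,

$$\begin{aligned}m^g_A&=\theta_1+\theta_2-1,\qquad m^g_B=\theta_1\ln x_1+\theta_2\ln x_2,\\ m^g_C&=\tfrac\rho4(L_{01}+L_{02})+\big(\tfrac12-\tfrac\rho4\big)L_{12}.\end{aligned}\tag{10}$$

The event densities are a·φ_i·w_i. For photon exchange, the tree-level matrix elements [14] are

$$\begin{aligned}w_q&=C_F\Big[\frac{1+x^2}{\bar x\,t}+4\varepsilon x-\frac{2x^2}{\bar x}+\Big(\frac{P}{\bar x}-4\varepsilon x\Big)t\Big],\\ w_g&=\frac P2\Big(\frac1t+\frac1{1-t}-2\Big)+4\varepsilon x\bar x,\end{aligned}\tag{11}$$

where P = x² + x̄² and ε = 2(1−y)/[1+(1−y)²]. The parton densities enter through

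$$\varphi_i(x)=\theta(x-x_B)\,\frac{f_i(x_B/x)}{f_q(x_B)},$$

with f_q(u) = uΣe_f²(q_f+q̄_f) and f_g(u) = u g(u)Σe_f², evaluated at the scale Q.

### 2.3 Cancellation of the large logarithms

Classify the events of both processes with a transverse-momentum resolution κQ. Keep κ small but fixed as α_s → 0.

*Two-jet events.* The spectrum is additive over jet and soft radiation, and beam-collinear hadrons do not reach H. By (i), the hard and beam factors cancel in the spectrum per event. Both processes therefore have the same hemisphere spectrum, F(1+O(α_s)), to all logarithmic orders. Corrections to this equality come from non-factorising emission below κQ, and cost a factor α_s times a positive power of κ.

*Three-jet events.* These have probability O(α_s), and their spectrum is given by Eq. (5).

*Events with more jets.* These have probability O(α_s²) and a spectrum of order F.

The probabilities sum to one in each process, which accounts for the virtual corrections. Subtracting the two averages gives

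$$\frac{F_H}{F}-1=a\lim_{\kappa\to0}\Big[\sum_{i=q,g}\int\! dx\,dt\,\varphi_iw_im^i-\frac12\int\! dy_1dy_2\,w_em_e\Big]+O(\alpha_s^2).\tag{12}$$

The limit exists in each singular region.

- For emission along the beam (t → 0, and t → 1 in the gluon channel), every m^i_X vanishes linearly.
- For final-state collinear emission (x → 1), φ_q → 1, and both the splitting function and the weight m coincide with those of e⁺e⁻.
- For a soft gluon, the eikonal factors coincide. The DIS weights of the gluon and of its mirror image p_z → −p_z add up to m_e.

In the last two regions the resolution variable x̄t coincides with y₁y₂. We may therefore replace the cut by the factors (x̄t)^η and (y₁y₂)^η, and send η → 0. The result has the form

$$\boxed{\,F_H/F=1+a\,(A+B\,\omega+C\,\gamma)+O(\alpha_s^2)\,}\tag{13}$$

Since ω acts as ∂_ξ and γ as ∂_Y, this is the precise form of Eq. (1).

### 2.4 Coefficient functions

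For x < 1 the t-integrals converge. Let ⟨f⟩_k = ∫₀¹dt t^k f. Using the symmetry of m^g under t → 1 − t, the kernels for X = A, B, C are

$$\begin{aligned}K^q_X&=C_F\Big[\frac{1+x^2}{\bar x}\langle m^q_X\rangle_{-1}+\Big(4\varepsilon x-\frac{2x^2}{\bar x}\Big)\langle m^q_X\rangle_0+\Big(\frac P{\bar x}-4\varepsilon x\Big)\langle m^q_X\rangle_1\Big],\\ K^g_X&=P\,\langle m^g_X\rangle_{-1}+(4\varepsilon x\bar x-P)\,\langle m^g_X\rangle_0 .\end{aligned}\tag{14}$$

Table 1 lists all the integrals. They follow by splitting the range at t = x or t = x̄. We use ℓ = ln x, ℓ̄ = ln x̄ and

$$h_0=\frac{2\bar x}{c}\ln 2\bar x-1,\qquad h_1=\frac{c^2-1}{2c^2}\ln2\bar x+\frac1{2c}-\frac14 .$$

**Table 1.** Integrals over t.

| f | ⟨f⟩₋₁ | ⟨f⟩₀ | ⟨f⟩₁ |
|---|---|---|---|
| θ₁ − 1 | ℓ | −x̄ | −(1−x²)/2 |
| θ₂ | −ℓ̄ | x | x − x²/2 |
| θ₁ ln x₁ | −Li₂(−c) | xh₀ | x²h₁ |
| θ₂ ln x₂ | ℓ̄(ℓ−ℓ̄) + Li₂(c) − Li₂(c/x̄) | xh₀ | xh₀ − x²h₁ |
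| L₀₁ | −2Li₂(x) − ℓℓ̄ | −2x − xℓ − x̄ℓ̄ | −[3x² + x²ℓ + (1−x²)ℓ̄]/2 |
| L₀₂ | ℓ̄(ℓ−ℓ̄) | −2x − xℓ − x̄ℓ̄ | −[4x − 3x² + (2x−x²)ℓ + x̄²ℓ̄]/2 |
| L₁₂ | 2ℓ̄(ℓ−ℓ̄) | 2x(ℓ̄−ℓ) | x(ℓ̄−ℓ) |

The quark kernels behave as C_FU_X/x̄ for x → 1. Adding and subtracting this limit in Eq. (12) gives

$$\boxed{\,X=\int_0^1\!dx\Big[\varphi_qK_X^q-\frac{C_FU_X}{\bar x}+\varphi_gK^g_X\Big]+C_F\,d_X\,},\qquad X=A,B,C.\tag{15}$$

From Table 1,

$$\begin{aligned}U_A&=-\rho\,(2\bar\ell+\tfrac32),\\ U_B&=\tfrac54-2\zeta_2+\rho\,(\zeta_2+\tfrac74-\bar\ell^2)-r_1U_A,\\ U_C&=\tfrac54-2\zeta_2+\rho\,(\zeta_2+\tfrac14-\tfrac34\bar\ell-\tfrac32\bar\ell^2)-r_1U_A .\end{aligned}\tag{16}$$

The constant d_X is the regulated integral of the subtracted DIS term minus the e⁺e⁻ integral. To leading power in x̄, uniformly in t/x̄, both weights take the form

$$\rho[1-r_1(\omega+\gamma)]\,g_1+\omega\,(g_2+\rho g_3)+\gamma\big[(1-\tfrac\rho2)g_4+\tfrac\rho2g_5\big].$$

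The functions g_n are listed in Table 2, where

$$\Lambda=\theta_2\ln[\bar x(t-\bar x)]-(1-\theta_2)\ln(1-t/\bar x).$$

In DIS the measure is dx̄ dt x̄^{η−1}t^η(2/t − 2 + t), and only the leading power of x̄ is kept after the t-integral. For the function θ₂t^τ this gives

$$\frac{2}{\eta(2\eta+\tau)}+\frac1\eta\Big(\frac1{2+\eta+\tau}-\frac2{1+\eta+\tau}\Big).$$

Derivatives in τ and η generate ln t and ln x̄t. The remaining logarithms of the ratio x̄/t are integrated as power series. They add ζ₂/2η + 3ζ₃/4 to row 3 and −2ζ₃ to row 5. Rows 2 and 4 are ordinary Euler integrals.

In e⁺e⁻ the symmetry 1 ↔ 2 reduces the measure to dy₁dy₂(y₁y₂)^{η−1}x₁². For the function y₃^τ this gives the product of beta functions B(η,3+η+τ)B(η,1+τ), which generates rows 1, 4 and 5. Rows 2 and 3 follow by integrating first at fixed x_i.

**Table 2.** Regulated endpoint integrals. The poles are the same in both processes.

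| n | g_n, DIS | g_n, e⁺e⁻ | poles | finite part, DIS | finite part, e⁺e⁻ |
|---|---|---|---|---|---|
| 1 | θ₂ | 1 | 1/η² − 3/(2η) | 7/4 | 3 − ζ₂ |
| 2 | ln(1−t) | ln x₁x₂ | (5/4 − 2ζ₂)/η | 2ζ₃ + 3ζ₂/2 − 3 | 6ζ₃ + 3ζ₂ − 53/8 |
| 3 | θ₂ ln(t+x̄) | ln x₃ | −1/(2η³) + (7/4 + ζ₂/2)/η | 3ζ₃/4 − 15/4 | −ζ₃ − 29/4 |
| 4 | ln(1−t) | ln y₃ | (5/4 − 2ζ₂)/η | 2ζ₃ + 3ζ₂/2 − 3 | 4ζ₃ + 3ζ₂ − 21/4 |
| 5 | Λ | ln y₁y₂ | −2/η³ + 3/(2η²) | −2ζ₃ − 15/8 | 2ζ₃ + 3ζ₂/2 − 6 |

The two sets of integrals are computed independently, so the agreement of all their poles checks the calculation. The differences of the finite parts give

$$\begin{aligned}d_A&=\rho\,(\zeta_2-\tfrac54),\\ d_B&=\tfrac{29}8-\tfrac32\zeta_2-4\zeta_3+\rho\,(\tfrac72+\tfrac74\zeta_3)-r_1d_A,\\ d_C&=\tfrac94-\tfrac32\zeta_2-2\zeta_3+\rho\,(\tfrac{15}{16}-\zeta_3)-r_1d_A .\end{aligned}\tag{17}$$

This completes the derivation of Eq. (13).

## 3 Consequences for the extraction of α_s

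### 3.1 Moments and their evolution

The cumulants of the spectrum are K_n = (−∂_ω)ⁿ ln F at ω = 0. They give the multiplicity e^{K₀}, mean K₁, width σ = √K₂, skewness K₃/σ³ and kurtosis K₄/σ⁴. Equations (2) and (13) yield the DIS minus e⁺e⁻ differences

$$\begin{aligned}&\Delta K_0=a(A+\gamma_0C),\qquad \Delta K_1=a\Big(\frac C2-B\Big),\qquad \Delta K_2=\frac{aC}{4\gamma_0},\\ &\Delta K_3=0,\qquad \Delta K_4=-\frac{3aC}{16\gamma_0^3},\end{aligned}\tag{18}$$

each with a remainder O(α_s^{2−n/2}). The peak moves by the same amount as the mean at this order. Subtracting Eq. (18) converts a DIS moment into an e⁺e⁻ moment without loss of accuracy through N⁴LL, so both can enter one fit.

For the multiplicity the absolute prediction is also complete. The e⁺e⁻ growth rate is

$$\gamma_{ee}=\gamma_0\Big(1-\sum_{k=1}^4a_k\gamma_0^k\Big)+O(\alpha_s^3),$$

with the a_k given in [6]. Using da/dY = −β₀a² and β₀ = 11C_A/3 − 2n_f/3, at fixed x_B and y we obtain

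$$\frac{d\ln N_H}{dY}=\gamma_{ee}+a\,(\dot A+\gamma_0\dot C)-\beta_0a^2\Big(A+\frac32\gamma_0C\Big)+O(\alpha_s^3).\tag{19}$$

The dots denote Y-derivatives. They are O(α_s) and are fixed by the leading-order evolution of the parton densities. The terms in A are N³LL and those in C are N⁴LL.

The shower cutoff, which is the largest uncertainty quoted in [1], does not appear in Eqs. (13) and (18). Neither does the overall normalisation. For given parton densities, a DIS and an e⁺e⁻ measurement at a single Q therefore constrain α_s directly.

### 3.2 Size of the corrections and systematic uncertainties

As an analytic illustration, take power-law densities at small x_B, so that φ_q = x^b and φ_g = Gx^b. Set ε = 1. For b = 0, Eq. (15) integrates to

$$\begin{aligned}A&=C_F(\tfrac54-2\zeta_2)+C_A(\zeta_2+\tfrac12),\\ C&=C_F(\zeta_3-\tfrac32\zeta_2+\tfrac9{16})-C_A\big[\zeta_3+\tfrac58+r_1(\zeta_2+\tfrac12)\big]-G\,(\tfrac1{12}+\tfrac23\zeta_2).\end{aligned}$$

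Table 3 gives the values for b = 0 and b = 1, which bracket realistic small-x slopes.

**Table 3.** Coefficients for n_f = 4. The last three columns use α_s = 0.2 and G = 10.

| b | A | C | aA | aγ₀C | multiplicity ratio |
|---|---|---|---|---|---|
| 0 | 3.71 | −7.65 − 1.18G | +0.12 | −0.38 | 0.74 |
| 1 | 1.11 + 0.35G | −1.27 − 0.93G | +0.15 | −0.21 | 0.94 |

For flat densities the gluon channel drops out of A. The kernel K^g_A is odd under x → 1 − x, so events with both quarks in H exactly compensate events with neither. In both rows the O(α_s) correction is an excess. The deficit comes from the N⁴LL term, which lowers the effective energy.

A deficit is observed at low Q [15], and a lower effective energy is what Edén found empirically [8]. We do not claim to explain the deficit at the highest Q reported in [1].

The correction matters for α_s. At leading order the growth Δln N over a range of energies scales as √α_s. An uncorrected drift of the multiplicity ratio by a fraction d thus mimics δα_s/α_s ≈ 2d/Δln N. A 10% drift over a threefold growth would bias a fit to DIS multiplicities alone by nearly 20%.

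The result has the following limitations.

1. **Missing orders.** In Table 3 the α_s^{3/2} term exceeds the α_s term. The O(α_s²) remainder may also be sizeable at HERA energies, so the table indicates sign and scale rather than a precise prediction.
2. **Flavours and masses.** The e⁺e⁻ sample should have the same flavour composition as the DIS sample. Quark masses, hadron masses, power corrections and the non-growing solutions of the evolution are neglected.
3. **Event selection and electroweak exchange.** An infrared-safe cut that keeps all two-jet events simply multiplies m^i in Eq. (12). For Z or W exchange the parity-violating quark term must be added. It uses w_q(ε=0) − 2C_F x̄t, so its integrals are also in Table 1.

## 4 Summary

The low-z hadron spectrum in the current hemisphere of DIS has been related to the e⁺e⁻ spectrum through relative order α_s^{3/2}, with closed-form coefficients for the quark and gluon channels. The relation is N⁴LL accurate for every moment, two orders beyond the existing global fits, and it extends the N⁴LL multiplicity from e⁺e⁻ annihilation to DIS. Absolute predictions for the other moments have the accuracy of their e⁺e⁻ input, up to N⁴LL. A new numerical value of α_s requires a refit of the data with Eq. (18), which is not attempted here.
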